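\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\PP}{\mathbb P}
\newcommand{\sH}{\mathsf H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
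\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Arbitrary modules over twisted chiral differential operators]
{Arbitrary modules over twisted chiral differential operators and $\cD$-modules on arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all modules, with any central character, over the sheaf of twisted chiral differential operators on a smooth projective variety. Arakawa, Chebotarov and Malikov, and later Chebotarov, did this under finiteness conditions that force the character to have a regular singularity. We impose no such condition. Over a basis of open sets, the category of modules is a product of categories of twisted $\cD$-modules on contact loci in the arc space, and the twist is read off from the polar part of the character. The earlier theorems are the part of the answer that lives on $0$-jets. If the variety has no rational curves, the same description holds over the complement of every ample divisor.
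\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters}
Twisted chiral differential operators (TCDO) were introduced by Arakawa, Chebotarov and Malikov \cite{AChM}. They are to the chiral differential operators (CDO) of \cite{MSV,GMS,BD} what twisted differential operators (TDO) \cite{BB} are to ordinary ones. Our problem is already visible on $\PP^1$. In the coordinates $x$ and $y=1/x$, the TCDO is glued by
\begin{equation}\label{p1}
\partial_y=-x_{(-1)}x_{(-1)}\partial_x-2\partial(x)+\lambda_{(-1)}x,
\end{equation}
where $\lambda$ is central. On a module with a central character, the field $\lambda(z)$ is a Laurent series $\chi(z)=\sum\chi_nz^{-n-1}$. If its pole is at most simple, then on vectors killed by all positive modes the zero mode of \eqref{p1} reads $\partial_y=-x^2\partial_x+\chi_0x$. These vectors thus form a module over a TDO.

If the pole is double there are no such vectors, because $\lambda_{(1)}$ is invertible. Look instead at the vectors on which $x(z)=x+x'z+\cdots$ has no pole and $\partial_x(z)=\partial_{x'}z^{-2}+\partial_xz^{-1}+\cdots$ has at most a double one. On them \eqref{p1} gives
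\[
\partial_{y'}=-x^2\partial_{x'}+\chi_1x,\qquad
\partial_y=-x^2\partial_x-2xx'\partial_{x'}+\chi_0x+\chi_1x'.
\]
These are again the transition functions of a TDO, now on the space of $1$-jets of $\PP^1$.

Let $X$ be a smooth projective variety with a TCDO $\cD^{ch,tw}_X$. A central character is a series $\chi(z)$ with coefficients in $H^1(X,\Omega^1_X\to\Omega^{2,cl}_X)$. The main theorem of \cite{AChM} (Theorem 5.2 of the arXiv version) deals with modules generated by a subsheaf on which all positive modes vanish. It identifies them with modules over the TDO $\cD^{\chi_0}_X$ when $\chi$ has at most a simple pole, and says that they are zero for every other $\chi$. Chebotarov \cite{Ch} extended the equivalence to half-integrable modules, those on which all positive modes are locally nilpotent. This is the most general classification known to us, and it too excludes irregular characters.

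Say that a module is \emph{supported on arcs} if the positive modes of functions act locally nilpotently. Say that it has \emph{depth at most $m$} if, in addition, so do the modes $\xi_{(a)}$, $a>m$, of all $\xi$ of conformal weight $1$. To a character with a pole of order at most $m+1$ we attach a TDO $\cD^\chi_m$ on the space of $m$-jets of $X$. Our first result, Theorem \ref{arcs}, is the following.

\bigskip
{\it For every $\chi$, the $\cD^{ch,tw}_X$-modules with central character $\chi$ that are supported on arcs are equivalent to $\chi$-twisted $\cD$-modules on the arc space of $X$. Those of depth at most $m$ are equivalent to $\cD^\chi_m$-modules if the pole of $\chi$ has order at most $m+1$, and vanish if the order is higher.}
\bigskip

The case $m=0$ is the theorem of \cite{AChM,Ch}.

\subsection{Modules}
It remains to remove the support condition. The obstruction to it is a winding number. For an invertible function $u$, the zero mode of $du/u$ is diagonalizable on every module, with integer eigenvalues, and a sheaf of modules is supported on arcs exactly when these integers all vanish. Since $X$ is proper, a loop in an open subset extends to an arc in $X$, and winding numbers become orders of contact with the boundary.

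Let $S$ be a finite set of sections of powers of an ample line bundle, and let $U_S$ be the complement of their zeros. Call $S$ \emph{admissible} if $X$ is covered by those sets $\{s\neq0\}$, $s\in S$, that have \'etale coordinates. The corresponding $U_S$ form a basis of the topology. For $c\in\NN^S$, the \emph{contact locus} $C_c$ consists of the arcs along which each $s$ vanishes to order exactly $c(s)$, cf.\ \cite{ELM}. Our main result is Theorem \ref{all}.

\bigskip
{\it For every $\chi$ and every admissible $S$, the category of all modules over the vertex algebra $\Gamma(U_S,\cD^{ch,tw}_X)$ with central character $\chi$ is the product over $c$ of the categories of $\chi$-twisted $\cD$-modules on $C_c$. These equivalences are compatible with restriction, and so describe all sheaves of $\cD^{ch,tw}_X$-modules with central character $\chi$.}
\bigskip

No grading, filtration, integrability or quasi-coherence is assumed here. It follows that the category of all modules does not depend on the CDO from which the twisted sheaf was built. It also follows that every simple $\Gamma(U_S,\cD^{ch,tw}_X)$-module comes from a simple twisted $\cD$-module on a finite-dimensional variety, and that the list of holonomic ones does not depend on $S$.

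Section \ref{large} treats the vertex algebra of sections over an arbitrary affine open set. Its category of modules is glued from the same pieces, and each simple module is the socle of one of the simple modules above. Moreover,

\bigskip
{\it if $X$ contains no rational curve, the product description holds over the complement of every ample divisor.}
\bigskip

This fails for $\CC\subset\PP^1$. For large affine sets in general we do not determine the gluing, nor which of the socles are nonzero. Neither is needed for the classification of sheaves.

The idea that modules over a CDO should be $\cD$-modules on loops is not ours. Arkhipov and Gaitsgory \cite{AG} developed it for affine spaces and groups. Kapranov and Vasserot \cite{KV1,KV2} constructed CDOs from delta-functions along the arcs in the formal loop space, and their work leads one to expect the untwisted case of Theorem \ref{arcs}(1). Our proof of that theorem uses Kashiwara's lemma in the manner of \cite{AChM}. Lemma \ref{loc} adapts to arbitrary modes and ungraded modules the localization of \cite{MSV,Bo,ADS}.

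\section{Preliminaries}

\subsection{Definitions}
Throughout, $X$ is a smooth connected projective complex variety of positive dimension that carries a CDO. We write $\cV=\cD^{ch,tw}_X$ for the associated TCDO and put $\sH=H^1(X,\Omega^1_X\to\Omega^{2,cl}_X)$. Let $X_m$ be the variety of $m$-jets of $X$, let $\cO_m$ be the direct image on $X$ of its structure sheaf, and let $\cO_\infty=\bigcup\cO_m$. A \emph{chart} is an affine open subset of $X$ that admits \'etale coordinates $x_1,\dots,x_d$.

We need two facts from \cite[Section 4]{AChM} and the PBW theorem of \cite{GMS}.

\smallskip
(V1) The sheaf $\cV$ is graded, $\cV_0=\cO_X$, and $\cV_1$ contains $\Omega^1_X$ and a central copy of $\sH^*$. The Lie algebroid $\cT^{tw}=\cV_1/\Omega^1_X$ is an extension of $\cT_X$ by $\cO_X\otimes\sH^*$. On an affine cover $\{U_\alpha\}$ it has splittings with curvatures $\omega_\alpha$ and differences $\theta_{\alpha\beta}$. The pairing of the $\sH^*$-valued cocycle $(\theta_{\alpha\beta},\omega_\alpha)$ with $\nu\in\sH$ represents $\nu$.

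(V2) The sheaf $\cV$ is filtered by the number of vector fields. The zeroth term $\cJ$ is the commutative subalgebra generated by $\cO_X$ and $\sH^*$. It is the tensor product of $\cO_\infty$ and the differential polynomials on $\sH$. The graded object $\gr\cV$ is a commutative quasi-coherent $\cO_X$-algebra. Over a chart, choose lifts $\tau_i\in\cV_1$ of $\partial/\partial x_i$; then $\gr\cV=\cJ[\partial^k\tau_i]_{i,\,k\geq0}$.

\smallskip
In particular, if $U$ is affine, $\cV(U)$ is generated in weights $0$ and $1$, and $\gr\cV(U_f)=(\gr\cV(U))_f$.

A \emph{module} over a vertex algebra is a vector space with fields that satisfy the vacuum axiom and the Borcherds identity; nothing else is required. A $\cV$-module is a sheaf $\cM$ in which each $\cM(U)$ is a $\cV(U)$-module, compatibly with restriction. For $f\in\cV_0$ and $\xi\in\cV_1$ we write $f(z)=\sum f_nz^{-n}$ and $\xi(z)=\sum\xi_az^{-a-1}$. Then
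\begin{equation}\label{comm}
[\xi_a,f(z)]=z^a(\xi f)(z),\qquad
[\xi_a,\eta_b]=(\xi_{(0)}\eta)_{a+b}+a(\xi_{(1)}\eta)_{a+b}.
\end{equation}
A module has central character $\chi(z)=\sum\chi_nz^{-n-1}\in\sH((z))$ if $\lambda_n$ acts as $\lambda(\chi_n)$ for all $\lambda\in\sH^*$ and $n\in\ZZ$. Such modules form categories $\Mod_\chi\cV$ and $\Mod_\chi\cV(U)$. Let $p(\chi)$ be the least $p\geq0$ such that $\chi_n=0$ for $n>p$.

Open subsets of $X$ are quasi-compact. Hence direct sums of sheaves are computed on sections, and both local nilpotence and the field property can be checked locally.

\subsection{Generators and relations}\label{genrel}
Let $U$ be a chart, $V=\cV(U)$ and $J=\cJ(U)$. The space $L=J\oplus\bigoplus_i\CC[\partial]\tau_i$ is closed under $\partial$ and the products ${}_{(n)}$, $n\geq0$. Each $\tau_{i(n)}$, $n\geq0$, is a derivation of $J$. The Lie algebra of formal modes of $L$ is $\fl=\fj\oplus\bigoplus_{i,\,a\in\ZZ}\CC\tau_{i,a}$, where the modes of $J$ span the abelian ideal $\fj$. The remaining brackets are given by \eqref{comm} and
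\begin{equation}\label{commJ}
[\tau_{i,a},u(z)]=\sum_{j\geq0}\binom aj z^{a-j}(\tau_{i(j)}u)(z),\qquad u\in J.
\end{equation}

\begin{lem}\label{pres}
A $V$-module is the same as an $\fl$-module on which all $u(z)$, $u\in L$, are fields, $1(z)=\mathrm{id}$, and $(uu')(z)=u(z)u'(z)$ for $u,u'\in J$.
\end{lem}

\begin{proof}
The first condition describes the modules over the enveloping vertex algebra of $L$, see \cite{FBZ,L}. The others say that the action factors through its quotient $V'$ by the relations $1=|0\rangle$ and $u_{(-1)}u'=uu'$. Filter $V'$ by the number of $\tau$'s. We get maps $J[\partial^k\tau_i]\to\gr V'\to\gr V$. The first is surjective, and the composition is bijective by (V2). Hence $V'=V$.
\end{proof}

We shall use Kashiwara's lemma in the following form. The $Q_i$ are not assumed to commute.

\begin{lem}\label{kash}
Let $P_i,Q_i$, with $i$ in an ordered set, be operators on $M$ such that $[P_i,P_j]=0$ and $[P_i,Q_j]=\delta_{ij}$. Suppose that the $P_i$ are locally nilpotent and that each vector is killed by almost all of them. Let $F=\bigcap\ker P_i$. Then ordered monomials in the $Q_i$ define a bijection $\mu:\CC[Q]\otimes F\to M$, which takes $\partial/\partial Q_i$ to $P_i$.
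\end{lem}

\begin{proof}
The last assertion is immediate. It shows that $\ker\mu$ is stable under differentiation. As $\ker\mu$ meets $1\otimes F$ in zero, it is zero. Let $v$ be killed by all monomials of degree $r$ in the $P_i$. By induction on $r$ we have $P_iv=\mu(\varphi_i)$, with almost all $\varphi_i$ zero. Injectivity gives $\partial\varphi_i/\partial Q_j=\partial\varphi_j/\partial Q_i$. So $\varphi_i=\partial\varphi/\partial Q_i$ for some $\varphi$, and $v-\mu(\varphi)\in F$.
\end{proof}

\subsection{The loops of a module}
Let $U=\Spec A$ be any affine open set and $M$ a $\cV(U)$-module. The modes of functions generate a commutative algebra $R\subset\End M$. For $v\in M$ put $R_v=R/\Ann(v)$ and $\Supp v=\Spec R_v\subset\Spec R$. The map $f\mapsto f(z)$ is a ring homomorphism $A\to R_v((z))$. So a point of $\Supp v$ with residue field $K$ gives a homomorphism $\gamma:A\to K((z))$. We call these the \emph{loops} of $M$.

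The mode $f_n$ is locally nilpotent if and only if the coefficient of $z^{-n}$ in $\gamma(f)$ vanishes for every loop. We say that $M$ is \emph{supported on arcs} if this is so for all $f\in A$ and $n>0$. A $\cV$-module is supported on arcs if its sections over all affine open sets are. We say that $f$ has \emph{order $k$ on $M$} if $f_n$ is locally nilpotent for $n>-k$ and $f_{-k}$ is bijective.

\begin{lem}\label{supp}
{\rm(a)} The vectors with support in a given subset of $\Spec R$ form a submodule. If a function $c$ on loops is locally constant on each $\Supp v$, then $M$ is the direct sum over $k$ of the submodules on whose loops $c=k$.

{\rm(b)} For $u\in A^\times$ the function $\ord\gamma(u)$ is locally constant on each $\Supp v$. It is identically $k$ if and only if $u$ has order $k$ on $M$, and if and only if the winding operator $w(u)=(du/u)_0$ acts as $k$.

{\rm(c)} A $\cV$-module is supported on arcs if and only if $w(u)=0$ for every local invertible function $u$.
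\end{lem}

\begin{proof}
(a) If $r,r'\in\Ann(v)$, then $rr'\xi_av=r[r',\xi_a]v=0$, because $[r',\xi_a]\in R$. Thus $\xi_a$ does not enlarge supports, and neither does $f_n$. This proves the first statement. For the second, split $v$ by idempotents of $R_v$.

(b) This is the standard description of $R_v((z))^\times$, cf.\ \cite{CC}. The orders of $u$ and $u^{-1}$ are upper semicontinuous and have sum zero, so they are locally constant. Where the order is $k$, the coefficients of $u(z)$ below $z^k$ are nilpotent and that of $z^k$ is a unit. Then $u(z)=z^ku_+(1+\varepsilon)$, with $u_+\in R_v[[z]]^\times$ and $\varepsilon$ nilpotent, and $\Res d\log u(z)=k$. So on the $k$-th summand given by (a), $u$ has order $k$ and $w(u)=k$. The converses follow, since a nonzero summand has only one order and one eigenvalue.

(c) If all winding operators vanish, every unit has order $0$. Any function $f$ is locally either a unit or $1$ plus a unit, so its positive modes are locally nilpotent. Conversely, a unit has order $0$ along every arc.
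\end{proof}

\subsection{Localization}

\begin{lem}\label{loc}
Let $U=\Spec A$ be affine, $V=\cV(U)$, $0\neq f\in A$ and $k\in\ZZ$.

{\rm(a)} If $f$ has order $k$ on a $V$-module, the action extends uniquely to $\cV(U_f)$. Every $V$-morphism between two such modules is $\cV(U_f)$-linear.

{\rm(b)} Let $M$ be any $V$-module and $g$ any mode of $f$. Then $M[g^{-1}]$ is a $V$-module, and $M\to M[g^{-1}]$ is the universal morphism to a $V$-module on which $g$ is bijective.
\end{lem}

\begin{proof}
(a) Adjoin $f_{-k}^{-1}$ to $R$. In each $R_v((z))$ the series $f(z)$ is now the sum of a unit and a nilpotent. Its inverses define a field $h(z)$, whose modes commute with each other, with the modes of $\cJ(U)$ and with $V$-morphisms. Commuting $\xi_a$ with $f(z)h(z)=\mathrm{id}$ gives
\[
[\xi_a,h(z)]=-z^a(\xi f)(z)h(z)^2.
\]
Hence $h(z)$ and the fields of $V$ are mutually local. By \cite{L} they generate a vertex algebra $W$ that acts on the module.

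Let $V'\subset\cV(U_f)\times W$ be generated by the diagonal image of $V$ and by $(f^{-1},h(z))$. Filter it by the number of vector fields. Then $\gr V'$ is a commutative differential algebra generated by the image of $\gr V$ and an inverse of $f$. In the sequence $(\gr V)_f\to\gr V'\to\gr\cV(U_f)$ the first map is therefore surjective, and the composition is bijective. So $V'$ is the graph of a morphism $\cV(U_f)\to W$. This gives the extension. In any extension $f^{-1}$ must act by $h(z)$, and $\cV(U_f)$ is generated by $V$ and $f^{-1}$. The other assertions follow.

(b) Put $\delta=[\,\cdot\,,g]$. For $b\in V$, the series $\delta(b(z))$ is a finite combination of the $(f_{(j)}b)(z)$, $j\geq0$, with coefficients in $\CC[z,z^{-1}]$. These have lower filtration degree. Therefore the sum in
\begin{equation}\label{ore}
b(z)\,g^rv=\sum_{l\geq0}\binom rl g^{r-l}\,\delta^l(b(z))v
\end{equation}
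is finite. This identity holds in $M$ for $r\geq0$, and holds for all $r\in\ZZ$ in a module where $g$ is bijective. By Pascal's rule it consistently defines fields on $M[g^{-1}]$. Apply an instance of the Borcherds identity to $g^rv$ and cancel $g^r$. Only finitely many terms occur, independently of $r$, and they are polynomial in $r$. The identity holds for $r\geq0$, hence for all $r$. Universality follows from \eqref{ore}.
\end{proof}

\section{Twisted differential operators on jets}

\subsection{The algebras $\cD^\chi_m$}
Write the pull-back of a function $f$ along the universal arc as $\sum f^{[n]}t^n$, with $f^{[n]}=0$ for $n<0$. The same substitution, with $t$ held constant, defines $\omega^{[n]}$ for a differential form $\omega$, and commutes with $d$. A vector field $\xi$ gives derivations $\xi_a$, $a\geq0$, of $\cO_\infty$ by $\xi_a(f^{[n]})=(\xi f)^{[n-a]}$. They satisfy $[\xi_a,\eta_b]=[\xi,\eta]_{a+b}$. For a $1$-form $\theta$ and a $2$-form $\omega$ we have
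\begin{equation}\label{forms}
\theta^{[n]}(\xi_a)=\theta(\xi)^{[n-a]},\qquad
\omega^{[n]}(\xi_a,\eta_b)=\omega(\xi,\eta)^{[n-a-b]}.
\end{equation}
Over a chart, $\cO_m=\cO_X[x_i^{[n]}]_{1\leq n\leq m}$ and $(\partial/\partial x_i)_n=\partial/\partial x_i^{[n]}$.

For $m\geq p(\chi)$, define $\cD^\chi_m$ to be the TDO on $X_m$ given by the cocycle
\begin{equation}\label{cocycle}
\sum_{n=0}^m\bigl(\langle\theta_{\alpha\beta},\chi_n\rangle^{[n]},\ \langle\omega_\alpha,\chi_n\rangle^{[n]}\bigr).
\end{equation}
We regard it as a sheaf on $X$ by direct image. As $X_m\to X$ is affine, its quasi-coherent modules are the usual twisted $\cD$-modules on $X_m$. If $p(\chi)=0$, then $\cD^\chi_0=\cD^{\chi_0}_X$.

Over $U_\alpha$, a section of $\cT^{tw}$ is a pair $(\xi,h)$ with $h\in\cO_X\otimes\sH^*$. Put $(\xi,h)_a=\xi_a+\sum_n\langle h,\chi_n\rangle^{[n-a]}\in\cD^\chi_m$. By \eqref{forms} these elements do not depend on $\alpha$. For $\xi,\eta\in\cT^{tw}$, $\lambda\in\sH^*$ and $a,b\geq0$ they satisfy
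\begin{equation}\label{rel}
\begin{aligned}
[\xi_a,f^{[n]}]&=(\xi f)^{[n-a]},&\qquad [\xi_a,\eta_b]&=[\xi,\eta]_{a+b},\\
(f\xi)_a&=\textstyle\sum_{n\geq0}f^{[n]}\xi_{a+n},& \lambda_a&=\lambda(\chi_a),
\end{aligned}
\end{equation}
and $\xi_a=0$ for $a>m$. These relations present $\cD^\chi_m$ over $\cO_m$. Indeed, in a chart the second line expresses all $\xi_a$ through the $\tau_{i,a}$, and the first line for the $\tau_{i,a}$ is the usual presentation of a TDO in coordinates.

\subsection{Modules on the arc space}
A \emph{$\cD^\chi_\infty$-module} is a sheaf $\cF$ of $\cO_\infty$-modules on $X$ with operators $\xi_a$, $a\geq0$, linear in $\xi\in\cT^{tw}$, such that $\xi_av=0$ for each section $v$ and all $a\gg0$, and such that \eqref{rel} holds. Let $\cF_m$ be the subsheaf killed by all $\xi_a$ with $a>m$. The second line of \eqref{rel} shows that $\cF=\bigcup\cF_m$ and that $\cF_m=0$ for $m<p(\chi)$.

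\begin{lem}\label{level}
Let $m\geq p(\chi)$. The functor $\cF\mapsto\cF_m$ is an equivalence from the $\cD^\chi_\infty$-modules on which all $\xi_a$, $a>m$, are locally nilpotent to the $\cD^\chi_m$-modules. A quasi-inverse is the pull-back $\cG\mapsto\cO_\infty\otimes_{\cO_m}\cG$, with $\xi_a$ acting by the Leibniz rule.
\end{lem}

\begin{proof}
By \eqref{rel}, $\cF_m$ is stable under $\cO_m$ and all $\xi_b$, so it is a $\cD^\chi_m$-module. On a pull-back, $\xi_a$ with $a>m$ kills $\cG$ and lowers the weight in $\cO_\infty$, so it is locally nilpotent. In a chart, $\tau_{i,a}$ with $a>m$ acts on the pull-back as $\partial/\partial x_i^{[a]}$, and the common kernel is $\cG$.

On any $\cF$ the $\tau_{i,a}$ with $a>m$ commute, because $[\tau_i,\tau_j]\in\cO_X\otimes\sH^*$ and $m\geq p(\chi)$. If they are locally nilpotent, Lemma \ref{kash} with $P=\tau_{i,a}$ and $Q=x_i^{[a]}$ shows that $\cO_\infty\otimes_{\cO_m}\cF_m\to\cF$ is bijective.
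\end{proof}

Let $\cQ$ be the category of $\cD^\chi_\infty$-modules that are quasi-coherent over $\cO_X$. As for ordinary $\cD$-modules, the operators extend to localizations by the Leibniz rule. So over a chart $U$ a quasi-coherent module is the same as an $\cO_\infty(U)$-module with operators $\xi_a$, $\xi\in\cT^{tw}(U)$, subject to the conditions above. We call the latter a $\cD^\chi_\infty(U)$-module.

\subsection{Dependence on the character}
Call $\chi$ \emph{integral} if $\chi_0$ is the Chern class of a line bundle and every $\chi_n$, $n\geq1$, has zero image in $H^1(X,\Omega^1_X)$.

\begin{prop}\label{integral}
Let $m\geq p(\chi)$. There is a $\cD^\chi_m$-module that is a line bundle on $X_m$ if and only if $\chi$ is integral.
\end{prop}

\begin{proof}
We have to decide when \eqref{cocycle} represents a Chern class \cite{BB}. Rescaling $t$ grades the \v Cech complex, and the $n$-th term of \eqref{cocycle} has weight $n$. The map $X_m\to X$ is a locally trivial fibration in affine spaces, so line bundles come from $X$ and their classes have weight $0$. This accounts for the condition on $\chi_0$.

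Let $n\geq1$ and let $(\theta,\omega)$ represent $\chi_n$. If $\theta$ is a coboundary, we may take $\theta=0$ and $\omega$ global. Then $\omega^{[n]}=\frac1n d(\iota_E\omega^{[n]})$, where $E$ generates the rescaling, so the $n$-th term is a coboundary. Conversely, let $\theta^{[n]}_{\alpha\beta}=\eta_\alpha-\eta_\beta$. Evaluate on $\xi_n$ and restrict to the constant jets $X\subset X_m$, where $\xi\mapsto\xi_n$ is $\cO_X$-linear. By \eqref{forms} this exhibits $\theta$ as a coboundary.
\end{proof}

\subsection{Contact loci}\label{contact}
Fix an ample line bundle $\cO(1)$. By a \emph{section} we mean a nonzero $s\in\Gamma(X,\cO(e))$ with $e=e(s)\geq1$, and we put $X_s=\{s\neq0\}$. An object of $\cQ$ has \emph{contact $k$} with $s$ if, for each local equation $f$ of $s$, the operators $f^{[0]},\dots,f^{[k-1]}$ are locally nilpotent on it and $f^{[k]}$ is bijective.

The condition is unchanged if $(f,k)$ is replaced by $(uf^r,rk)$, with $u$ a unit and $r\geq1$. Indeed, the two ideals that must act locally nilpotently have the same radical, and modulo this radical $(uf^r)^{[rk]}=u\,(f^{[k]})^r$.

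For a finite set $S$ of sections and $c\in\NN^S$, let $\cQ_{S,c}\subset\cQ$ be the full subcategory of objects that have contact $c(s)$ with each $s\in S$. It is closed under kernels, cokernels and direct sums. It is the category of \emph{twisted $\cD$-modules on the contact locus $C_c$} in the usual sense. Namely, let $m\geq p(\chi)$ and $m\geq\max c$. The same conditions on a quasi-coherent $\cD^\chi_m$-module say that it is the direct image of a module on the open set $\{\ord s\leq c(s),\ s\in S\}\subset X_m$, supported on the closed subset $\{\ord s=c(s),\ s\in S\}$.

\section{Arbitrary modules over a twisted CDO}

\subsection{The main result}
Let $\cM\in\Mod_\chi\cV$. Denote by $\Phi\cM$ the subsheaf killed by the positive modes of all local functions. It is an $\cO_\infty$-module, with $f^{[n]}$ acting as $f_{-n}$. By \eqref{comm} it is stable under $\xi_a$ for $\xi\in\cV_1$ and $a\geq0$. The fields of $1$-forms have no poles on it, so $\xi_a$ depends only on the image of $\xi$ in $\cT^{tw}$. The last term of \eqref{comm} vanishes on $\Phi\cM$ for $a,b\geq0$, and so does the second sum in
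\[
(f_{(-1)}\xi)_a=\sum_{n\geq0}f_{-n}\xi_{a+n}+\sum_{n>0}\xi_{a-n}f_n .
\]
Thus \eqref{rel} holds and $\Phi\cM$ is a $\cD^\chi_\infty$-module.

Recall that $\cM$ has depth at most $m$ if it is supported on arcs and all $\xi_a$ with $\xi\in\cV_1$, $a>m$, are locally nilpotent.

\begin{thm}\label{arcs}
Let $\chi\in\sH((z))$ be arbitrary.

{\rm(1)} The functor $\Phi$ is an equivalence from the objects of $\Mod_\chi\cV$ supported on arcs to the $\cD^\chi_\infty$-modules.

{\rm(2)} If $m\geq p(\chi)$, then $\cM\mapsto(\Phi\cM)_m$ is an equivalence from the objects of depth at most $m$ to the $\cD^\chi_m$-modules. If $0\leq m<p(\chi)$, every object of depth at most $m$ is zero.
\end{thm}

Let $\cZ$ be a quasi-inverse of $\Phi$, and put $\Psi\cF=\Gamma(X,\cZ\cF)$.

For a finite set $S$ of sections put $U_S=\bigcap_{s\in S}X_s$. Recall that $S$ is admissible if those $X_s$, $s\in S$, that are charts cover $X$. Put $\cQ_S=\prod_c\cQ_{S,c}$. We view its objects as $\NN^S$-graded objects $\bigoplus_c\cF_c$ of $\cQ$. For $S\subset S'$, forgetting part of the grading is a functor $\cQ_{S'}\to\cQ_S$.

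A \emph{contact system} consists of an object $\cF_S\in\cQ_S$ for each admissible $S$, and a transitive family of morphisms $\cF_S\to\cF_{S'}$ in $\cQ_S$ for $S\subset S'$. We require that
\begin{equation}\label{sheaf}
0\to\cF_S\to\bigoplus_i\cF_{S_i}\to\bigoplus_{i,j}\cF_{S_i\cup S_j}
\end{equation}
be exact for each finite family $S_i\supset S$ with $U_S=\bigcup U_{S_i}$. No vertex algebra enters this definition.

\begin{thm}\label{all}
Let $\chi\in\sH((z))$ be arbitrary.

{\rm(1)} The sets $U_S$ with $S$ admissible form a basis of the topology of $X$.

{\rm(2)} For admissible $S$ and $\cF\in\cQ_S$, the space $\Psi\cF$ is naturally a $\cV(U_S)$-module, and
\[
\Psi:\ \prod_{c\in\NN^S}\cQ_{S,c}\longrightarrow\Mod_\chi\cV(U_S)
\]
is an equivalence. It takes $\cQ_{S'}\to\cQ_S$ to restriction of scalars along $\cV(U_S)\to\cV(U_{S'})$.

{\rm(3)} The category $\Mod_\chi\cV$ is equivalent to the category of contact systems.
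\end{thm}

\begin{cor}\label{cor}
{\rm(1)} Up to equivalence, $\Mod_\chi\cV$ depends only on $X$ and on the class of $\chi$ modulo integral characters. In particular, it does not depend on the CDO.

{\rm(2)} Let $S$ be admissible. Every simple $\cV(U_S)$-module has a central character. Those with character $\chi$ correspond bijectively to pairs that consist of $c\in\NN^S$ and a simple $\cD^\chi_m$-module on the corresponding contact locus in $X_m$, $m\gg0$, taken up to pull-back to larger $m$.

{\rm(3)} The pairs in {\rm(2)} with holonomic $\cD$-module correspond bijectively to the simple holonomic $\cD^\chi_m$-modules on $X_m$, $m\gg0$, up to pull-back. This set does not depend on $S$.
\end{cor}

\subsection{Proof of Theorem \ref{arcs}}
Let $U=\Spec A$ be a chart, and keep the notation of sect.~\ref{genrel}. We first show that the objects of $\Mod_\chi V$ supported on arcs are equivalent to $\cD^\chi_\infty(U)$-modules.

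\subsubsection{The functor $\Phi$ in coordinates}\label{coord}
Let $M$ be supported on arcs, and let $v\in M$ be killed by all $x_{i,n}$, $n>0$. We claim that $f_nv=0$ for all $f\in A$ and $n>0$.

Consider $\gamma:A\to R_v((z))$. The polar coefficients of the images of a finite set of generators of $A$ generate a nilpotent ideal $I\subset R_v$. Modulo $I$, the map $\gamma$ takes values in power series. Since $A$ is \'etale over $\CC[x_1,\dots,x_d]$ and $\gamma(x_i)\in R_v[[z]]$, this reduction lifts to a map $\gamma':A\to R_v[[z]]$ with $\gamma'(x_i)=\gamma(x_i)$. Lifts to $R_v((z))$ are unique, so $\gamma=\gamma'$, as claimed.

The same argument applies to every affine open subset of $U$. Hence, for a sheaf supported on arcs, $\Phi\cM|_U$ is the common kernel of the $x_{i,n}$, $n>0$.

\subsubsection{The left adjoint}
Let $F$ be a $\cD^\chi_\infty(U)$-module and $\fl_+=\fj\oplus\bigoplus_{i,\,a\geq0}\CC\tau_{i,a}$. Let $\fj$ act on $F$ through the homomorphism of differential algebras
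\[
J\to\cO_\infty(U)((z)),\qquad f\mapsto\sum f^{[n]}z^n,\quad\lambda\mapsto\lambda(\chi(z)).
\]
Together with the given $\tau_{i,a}$, this is an action of $\fl_+$. Indeed, \eqref{commJ} holds for $u\in A$ by \eqref{rel}, and trivially for $u\in\sH^*$. The set of $u$ for which it holds is closed under products and under $\partial$, so it is $J$.

For the bracket of $\tau_{i,a}$ and $\tau_{j,b}$ with $a,b\geq0$, write $\tau_{i(0)}\tau_j=\theta+\sum_l h_l\lambda^l$, with $\theta$ a $1$-form, $h_l\in A$ and $\lambda^l\in\sH^*$. In \eqref{comm} both $\theta_{a+b}$ and the last term act on $F$ as zero. What remains is $\sum_{l,n}h_l^{[n]}\lambda^l(\chi_{a+b+n})$. By \eqref{rel} this is $[\tau_i,\tau_j]_{a+b}$, as required.

Put $\cZ F=U(\fl)\otimes_{U(\fl_+)}F$. By the commutator formula, the vectors on which all $u(z)$, $u\in L$, are Laurent series form an $\fl$-submodule. It contains $F$, so these series are fields on $\cZ F$. For $u,u'\in J$ let $E_{u,u'}(z)=(uu')(z)-u(z)u'(z)$. The $\tau_{i(j)}$ are derivations of $J$, so \eqref{commJ} gives
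\[
[\tau_{i,a},E_{u,u'}(z)]=\sum_{j\geq0}\binom aj z^{a-j}\bigl(E_{\tau_{i(j)}u,\,u'}(z)+E_{u,\,\tau_{i(j)}u'}(z)\bigr).
\]
Hence the common kernel of all $E_{u,u'}(z)$ is an $\fl$-submodule. It contains $F$, so it is $\cZ F$. The fields $1(z)$ and $\lambda(z)$ are central and have the right values on $F$. By Lemma \ref{pres}, $\cZ F\in\Mod_\chi V$. It is generated by $F$, so it is supported on arcs by Lemma \ref{supp}(a).

\subsubsection{The adjunction morphisms}
By the PBW theorem for $\fl$,
\begin{equation}\label{pbw}
\cZ F=\CC[\tau_{i,-n}]_{n>0}\otimes F,
\end{equation}
where the monomials are ordered. On this space $x_{i,n}$, $n>0$, acts as $-\partial/\partial\tau_{i,-n}$. So $F\to\Phi\cZ F$ is bijective. It respects $\cO_\infty(U)$ and the $\tau_{i,a}$, and therefore all $\xi_a$.

If $M$ is supported on arcs, the inclusion $\Phi M\subset M$ is $\fl_+$-linear and induces a $V$-morphism $\cZ\Phi M\to M$. It is bijective by sect.~\ref{coord} and Lemma \ref{kash}, applied to $P=-x_{i,n}$ and $Q=\tau_{i,-n}$. This proves the equivalence over $U$.

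\subsubsection{Sheaves}
Use the same $x_i$ and $\tau_i$ on all affine open subsets of $U$. By \eqref{pbw} the construction takes a sheaf $\cF$ to a direct sum of copies of $\cF$, which is a sheaf. So $\Phi$ is an equivalence for sheaves on any open subset of a chart. The functor $\Phi$ is defined globally, and objects and morphisms glue on both sides. This proves (1).

\subsubsection{Depth}
If $m<p(\chi)$, some $\lambda_{p(\chi)}$ is a nonzero scalar, which proves the last assertion of (2). Let $m\geq p(\chi)$. If $\cM$ has depth at most $m$, then $\Phi\cM$ is the pull-back of a $\cD^\chi_m$-module $\cG$, by Lemma \ref{level}.

Conversely, suppose that $\Phi\cM$ is such a pull-back. Then $\cG$ generates $\cM$ over each chart. Give $f_n$ degree $-n$ and $\xi_a$ degree $m-a$. By \eqref{comm}, a commutator of two modes is a sum of modes whose degree is at most the sum of the two degrees. Modes of negative degree kill $\cG$. A product of negative total degree has a factor of negative degree; moving it to the right, we see by induction on the length that the product kills $\cG$. Hence $\xi_a$ is locally nilpotent on $\cM$ for $a>m$. Now (2) follows from (1) and Lemma \ref{level}. \qed

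\subsection{Proof of Theorem \ref{all}}

\subsubsection{The basis}
Let $x$ be a closed point of an open set $W$. For any closed point $y$ there are functions, regular near $x$ and $y$, whose differentials form a basis at both points. So there is a section $s_y$ such that $X_{s_y}$ is a chart containing $x$ and $y$. Take finitely many $s_y$ without a common zero, and add a section $s$ with $x\in X_s\subset W$. The resulting set $S$ is admissible and $x\in U_S\subset W$. This proves (1).

\subsubsection{Modules of a given type}
Let $S$ be any nonempty finite set of sections. As $X$ is proper, a loop $\gamma$ in $U_S$ extends to an arc in $X$. Each $s\in S$ vanishes along this arc to a finite order $c_\gamma(s)$. We say that a $\cV(U_S)$-module has \emph{type $c$} if $c_\gamma=c$ for all its loops.

\begin{prop}\label{type}
Suppose that $c(s_0)=0$ for some $s_0\in S$ such that $X_{s_0}$ is a chart. Then $\Psi$ is an equivalence from $\cQ_{S,c}$ to the objects of type $c$ in $\Mod_\chi\cV(U_S)$. The module structure on $\Psi\cF$ does not depend on $s_0$ and is compatible with enlarging $S$.
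\end{prop}

\begin{proof}
Let $W=X_{s_0}$ and $f_s=s^{e(s_0)}/s_0^{e(s)}\in\cO(W)$. Then $U_S$ is obtained from $W$ by inverting the $f_s$. By Lemma \ref{supp}(b), a $\cV(U_S)$-module has type $c$ if and only if
\begin{itemize}
\item[(i)] it is supported on arcs as a $\cV(W)$-module, and
\item[(ii)] each $f_s$ has order $e(s_0)c(s)$ on it.
\end{itemize}
Apply Lemma \ref{loc}(a) to each $f_s$ in turn. It identifies these modules with the full subcategory of $\cV(W)$-modules that satisfy (i) and (ii). By the proof of Theorem \ref{arcs}, those that satisfy (i) are the $\cZ F$, with $F$ a $\cD^\chi_\infty(W)$-module.

A mode $f_n$ preserves the filtration of \eqref{pbw} by the length of monomials, and acts on the quotients as $1\otimes f^{[-n]}$. So it is locally nilpotent, or bijective, on $\cZ F$ if it is so on $F$. The converse holds as well: an inverse of $f_n$ commutes with the modes of the $x_i$, and hence preserves $F$. By sect.~\ref{contact}, condition (ii) therefore says that $F$ has contact $c(s)$ with each $s$.

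Finally, an object $\cF$ of $\cQ$ has contact $0$ with $s_0$ exactly when it is the direct image of $\cF|_W$. By \eqref{pbw} the same is then true of $\cZ\cF$, so $\Psi\cF=\Gamma(W,\cZ\cF)$. This proves the equivalence.

Let $s_1$ be another choice and $W'=W\cap X_{s_1}$. Then $\Psi\cF=\Gamma(W',\cZ\cF)$ is a $\cV(W')$-module. By the uniqueness in Lemma \ref{loc}(a), both actions of $\cV(U_S)$ extend this one, and so they coincide. For a larger set of sections, use the same $s_0$.
\end{proof}

\subsubsection{Decomposition into types}
Let $S$ be admissible. For $s,s'\in S$, the function $u_{s,s'}=s^{e(s')}/s'^{\,e(s)}$ is invertible on $U_S$, and
\[
\ord\gamma(u_{s,s'})=e(s')c_\gamma(s)-e(s)c_\gamma(s').
\]
The sections in $S$ have no common zero, so $c_\gamma(s')=0$ for some $s'$. Therefore
\[
c_\gamma(s)=\max_{s'\in S}\frac{\ord\gamma(u_{s,s'})}{e(s')}.
\]
By Lemma \ref{supp}(b), $c_\gamma$ is locally constant on each support. By Lemma \ref{supp}(a), every $\cV(U_S)$-module is a direct sum of submodules of definite types. Morphisms preserve this decomposition, since they commute with the $w(u_{s,s'})$.

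If $c$ fails the hypothesis of Proposition \ref{type}, then admissibility implies that no loop has type $c$ and that $\cQ_{S,c}=0$. Since $\Psi$ commutes with direct sums, the proposition now gives (2).

\subsubsection{Sheaves}
We have $U_S\cap U_{S'}=U_{S\cup S'}$. By (1), a $\cV$-module is the same as a transitive system of $\cV(U_S)$-modules for which the sequences of the form \eqref{sheaf} are exact. Here the case of a one-element cover shows that the module attached to $S$ depends only on $U_S$. The equivalences in (2) preserve and reflect exactness, so they identify such systems with contact systems. This proves (3). \qed

\subsection{Proof of Corollary \ref{cor}}
(1) Contact systems are defined in terms of $\cT^{tw}$, which does not involve the CDO. The tensor product over $\cO_\infty$, with the Leibniz rule, adds characters. If $\chi'-\chi$ is integral, tensor with the pull-back of the line bundle given by Proposition \ref{integral}. This is an equivalence that preserves quasi-coherence and contact.

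(2) A simple module has countable dimension, so the $\lambda_n$ act by scalars, by Schur's lemma. By Theorem \ref{all} the module is $\Psi\cF$ with $\cF$ simple in some $\cQ_{S,c}$. For large $m$, the subsheaf $\cF_m$ is nonzero and satisfies the contact conditions, since the functions involved commute with $\xi_a$, $a>m$. Its pull-back maps onto $\cF$, so these $\xi_a$ are locally nilpotent on $\cF$. Now apply Lemma \ref{level}.

(3) By minimal extension, simple holonomic modules on a contact locus in $X_m$ correspond to simple holonomic modules on $X_m$ whose support has its generic point in that locus. Every jet extends to an arc that lies in none of the divisors $\{s=0\}$, $s\in S$. So, after pull-back to a large $m$, the generic point of any irreducible support lies in exactly one contact locus. \qed

\section{Large affine open sets}\label{large}

\subsection{Statements}
Let $U=\Spec A$ be any nonempty affine open subset of $X$. Choose an admissible $S_0$ with $U_{S_0}\subset U$, and then $0\neq f\in A$ with $U_f\subset U_{S_0}$. Write $f=s/\prod_{s'\in S_0}s'^{\,r}$ with $r\geq1$, and put $S=S_0\cup\{s\}$. Then $U_f=U_S$, and the order of $f$ along a loop of type $c$ is an integer $\ord_cf$ that depends only on $c$. For $k\in\ZZ$, let $\cC^k\subset\Mod_\chi\cV(U)$ be the Serre subcategory on which all $f_n$, $n>-k$, are locally nilpotent.

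\begin{thm}\label{strata}
{\rm(1)} Every object of $\Mod_\chi\cV(U)$ is a union of submodules that lie in the various $\cC^k$, and $\bigcap_k\cC^k=0$.

{\rm(2)} The quotient $\cC^k/\cC^{k+1}$ is equivalent to $\prod_{\ord_cf=k}\cQ_{S,c}$.

{\rm(3)} Every simple object of $\Mod_\chi\cV(U)$ embeds in $\Psi\cF$ for a unique $c$ and a unique simple $\cF\in\cQ_{S,c}$. It is the only simple $\cV(U)$-submodule of $\Psi\cF$.
\end{thm}

\begin{thm}\label{norat}
Suppose that $X$ contains no rational curve, and let $s$ be any section. Then every $\cV(X_s)$-module is a direct sum of modules of definite types, and $\Psi$ is an equivalence
\[
\prod_{k\geq0}\cQ_{\{s\},k}\longrightarrow\Mod_\chi\cV(X_s).
\]
\end{thm}

As $\cO(1)$ was arbitrary, this covers the complement of every effective ample divisor. It applies, for instance, to abelian varieties.

\subsection{Proofs}

\subsubsection{Proof of Theorem \ref{strata}}
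The first half of (1) follows from Lemma \ref{supp}(a), since $f(z)$ is a field. For the second, let $M\neq0$, and let $\mathfrak a\subset A$ be the proper ideal of functions all of whose modes are locally nilpotent on $M$. Given $v$ and $\xi$, choose $a$ with $\xi_av=0$. The derivation $[\xi_a,\,\cdot\,]$ of $R$ preserves $\Ann(v)$, and hence its radical. It sends $h_n$ to $(\xi h)_{n+a}$. Thus $\mathfrak a$ is stable under all vector fields. As $U$ is smooth and connected, $\mathfrak a=0$, and so $f\notin\mathfrak a$.

By Lemma \ref{loc}, $M\mapsto M[f_{-k}^{-1}]$ is an exact functor from $\cC^k$ to the $\cV(U_f)$-modules on which $f$ has order $k$. Its right adjoint, restriction of scalars, is fully faithful, and its kernel is $\cC^{k+1}$. So it identifies its target with $\cC^k/\cC^{k+1}$. Now (2) follows from Theorem \ref{all}.

A simple $M$ lies in $\cC^k$ but not in $\cC^{k+1}$ for a unique $k$. Then $f_{-k}$ is injective on $M$, and every nonzero $\cV(U)$-submodule of $N=M[f_{-k}^{-1}]$ contains $M$. A $\cV(U_f)$-submodule of $N$ is also stable under $f_{-k}^{-1}$, by Lemma \ref{supp}(b). So $N$ is simple over $\cV(U_f)$. If $M$ embeds in another simple $\cV(U_f)$-module $N'$, then $f$ has order $k$ on $N'$, and Lemma \ref{loc} gives a nonzero morphism $N\to N'$. This proves (3). \qed

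\subsubsection{Proof of Theorem \ref{norat}}
Let $A=\cO(X_s)$. Choose sections $s_1,\dots,s_N$, different from $s$, such that the $X_{s_j}$ are charts that cover $X$. Put $e_j=e(s_j)$ and $y_j=s_j^{e(s)}/s^{e_j}\in A$. If a loop has contact $k$ with $s$, then $\ord y_j\geq-e_jk$, with equality exactly when the corresponding arc lies in $X_{s_j}$. In particular, $k$ is determined by the polar parts of the $y_j$.

We claim that $k$ is locally constant on $\Spec R$ for every homomorphism $\gamma:A\to R((z))$. We use Elkik's form of Newton's method \cite[Lemme 1]{E}. It says the following. Let $B$ be a finitely generated $\CC[z]$-algebra with $B[z^{-1}]$ smooth over $\CC[z,z^{-1}]$. Then there is an $h$ such that, for each finitely generated $\CC$-algebra $R_0$ and each $n>2h$, every $\CC[z]$-homomorphism $B\to R_0[z]/z^n$ agrees modulo $z^{n-h}$ with a $\CC[z]$-homomorphism $B\to R_0[[z]]$.

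Complete the $y_j$ to a finite set of generators $y$ of $A$, and choose $b$ with all $z^b\gamma(y)\in R[[z]]$. Let $B\subset A[z]$ be generated over $\CC[z]$ by the $z^by$, and take $n>2h+b$. Modulo $z^n$, the map $B\to R[[z]]$ has coefficients in a finitely generated subalgebra $R_0\subset R$. Elkik's lemma gives a homomorphism $A\to R_0((z))$ under which the $y_j$ have the same polar parts as under $\gamma$. So we may assume that $R$ is finitely generated. The function $k$ is constructible, so it is enough to show that it is constant along formal curves. Thus we may take $R=\CC[[\pi]]$.

Now $\gamma$ is a rational map from $\Spec\CC[[\pi,z]]$ to $X$. It is resolved by blowing up closed points. The exceptional curves are rational, so the resolved map contracts them, and $\gamma$ is a morphism. The pull-back of $s$ has no zeros off $\{z=0\}$, so it is a unit times a power of $z$. This proves the claim. By Lemma \ref{supp}(a), every module is a direct sum of modules of definite types.

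Fix $k$, and let $g_j$ be the coefficient of $z^{-e_jk}$ in $y_j(z)$. For nonempty $I\subset\{1,\dots,N\}$, let $\cC_I\subset\Mod_\chi\cV(X_s)$ consist of the modules of type $k$ on which the $g_j$, $j\in I$, are bijective. Let $S_I=\{s\}\cup\{s_j\}_{j\in I}$. By Lemmas \ref{loc}(a) and \ref{supp}(b), an object of $\cC_I$ is a $\cV(U_{S_I})$-module of type $(k,0,\dots,0)$. Conversely, restrict a module of this type to $\cV(X_s)$. The modes $(y_j)_n$, $n>e_jk$, are locally nilpotent for all $j$, so there are no summands of type greater than $k$. The $g_j$, $j\in I$, are bijective, so there are none of smaller type.

Proposition \ref{type} therefore identifies $\cC_I$ with the subcategory $\cQ^I\subset\cQ_{\{s\},k}$ of direct images from $\bigcap_{j\in I}X_{s_j}$. These equivalences commute with the inclusions for $I\subset I'$. Hence they commute with the left adjoints of the inclusions, which on both sides are the localization functors; see Lemma \ref{loc}(b).

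By Zariski gluing, an object of $\cQ_{\{s\},k}$ is the same as a family of objects of the $\cQ^I$ compatible with localization. The same holds for modules of type $k$ and the $\cC_I$. Indeed, given a family $(M_I)$, put $M=\ker(\bigoplus M_{\{i\}}\to\bigoplus M_{\{i,j\}})$. Localization is exact, so $M[g_j^{-1}]=M_{\{j\}}$. Moreover, on a module of type $k$ the $g_j$ generate the unit ideal of each $R_v$. So a morphism of such modules is bijective if all its localizations are. Thus modules of type $k$ are equivalent to $\cQ_{\{s\},k}$, and the formula for $M$ shows that $\cF$ corresponds to $\Gamma(X,\cZ\cF)$. \qed

\section{Example: flag manifolds}

\subsection{The projective line}
The two homogeneous coordinates on $\PP^1$ form an admissible set, with $U_S=\CC^\times$. The nonempty contact loci are $\{x(t)\in t^k\CC[[t]]^\times\}$, $k\in\ZZ$, and $k$ is the eigenvalue of $w(x)$. A nonzero $\cD$-module $\cF$ on the locus with $k=1$ has a definite contact with every section. So $\cF_S=\cF$ is a contact system. It gives a constant sheaf of $\cV$-modules on which $w(x)=1$. Thus Theorem \ref{all} covers modules that Theorem \ref{arcs} does not.

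Now take $U=\CC$ and $\chi=0$, so that modules are those of the $\beta\gamma$-system. Let $M$ be the Fock module generated by a vector killed by $x_n$ for $n\geq2$ and by $(\partial_x)_a$ for $a\geq-1$. It is simple and free over $\CC[x_1]$. It therefore has loops with $x_1=0$ and loops with $x_1\neq0$. These have contact $0$ and $1$ with $\infty$, respectively. So the hypothesis of Theorem \ref{norat} cannot be dropped.

\subsection{Higher rank}
Let $X=G/B$ with $G$ simple and simply connected. Then $\sH=H^1(X,\Omega^1_X)=\fh^*$. A character is integral exactly when it has at most a simple pole and its residue is an integral weight. By Corollary \ref{cor}(1), the category $\Mod_\chi\cV$ depends only on the gauge class of $d+\chi(z)dz$, viewed as a connection on the punctured disc for the Langlands dual torus.

If $\chi$ is irregular, Proposition \ref{integral} shows that the chiral line bundles of \cite{AChM,AM} have no analogue at any depth. Modules nevertheless exist. Over the big cell the twist is trivial, and $\Psi$ takes the direct image of $\cO_\infty$ from the big cell to the Wakimoto module of critical level attached to $\chi(z)$ \cite{F}. The corresponding sheaf has depth exactly $p(\chi)$.

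\end{document}
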